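\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Self-duality and obstruction flat boundaries]
{Self-duality of the Cheng-Yau metric and local rigidity of obstruction flat boundaries in Stein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\pa{\partial}
\newcommand\ol{\overline}
\newcommand\db{\ol\pa_b}
\newcommand\vp{\varphi}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\cN{\mathcal{N}}
\newcommand\cB{\mathcal{B}}
\newcommand\cA{\mathcal{A}}
\newcommand\bS{\mathbf{S}}
\newcommand\bu{\mathbf{u}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{\it Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
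We prove the strong Ramadanov conjecture in a neighborhood of every domain with spherical boundary in $\mathbb{C}^2$, or in any Stein surface. Near such a domain, the obstruction density of the boundary controls the anti-self-dual Weyl curvature of the Cheng-Yau metric, so obstruction flatness forces this metric to be self-dual. The proof rests on a second result: for every compact strictly pseudoconvex hypersurface in a Stein surface, the small CR deformations which are realized by nearby embeddings form a complex submanifold of the space of all deformations. This extends a known description of the embeddable deformations of the standard sphere.
\end{abstract}
\maketitle

\section{Introduction}

A smoothly bounded strictly pseudoconvex domain $\Omega$ in a Stein surface carries a complete K\"ahler-Einstein metric, the Cheng-Yau metric \cite{CY}. It is governed by Fefferman's complex Monge-Amp\`ere equation \cite{F}, whose solution has logarithmic terms at the boundary $M$ in general \cite{LM}. Graham \cite{G2, G3} showed that these terms are absent exactly when a local CR invariant $\cO$ of $M$, the {\it obstruction density}, vanishes. He also showed that $\cO$ is a multiple of the boundary value of the logarithmic coefficient of the Bergman kernel. We call $M$, or $\Omega$, {\it obstruction flat} if $\cO=0$. A spherical hypersurface is obstruction flat, and the converse is false locally \cite{G3}. The {\it strong Ramadanov conjecture} in $\mathbb{C}^2$ asserts that the converse holds for boundaries of bounded domains; see \cite{CE1, CE2}.

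The conjecture was proved by Ebenfelt \cite{Eb} when $M$ has a transverse symmetry, and by Curry-Ebenfelt \cite{CE1} when $M$ has any infinitesimal symmetry. Real ellipsoids are treated in \cite{GKLS}. In \cite{CE2}, Curry-Ebenfelt proved it for domains admitting a holomorphic vector field which is approximately tangent to $M$. This covers a neighborhood of the ball, and in \cite{CE3} they extended the local rigidity of the sphere to abstract deformations. Their condition is stable under perturbation when it holds strictly at every boundary point. In that case, however, $i$ times the vector field is transverse to $M$ and its flow contracts $\Omega$ to a point. On the other hand, the ball is not the only domain with spherical boundary. There are examples in $\mathbb{C}^2$ which are not simply connected \cite{BS}, and every Stein quotient of the ball by a torsion-free convex cocompact group is an example in a Stein surface. The local form of the conjecture asks whether non-spherical obstruction flat domains can accumulate at one of these.

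We show that they cannot. Our argument involves self-duality, which also appears in the work of Marugame \cite{Mar1, Mar2}. He observed that, for an Einstein filling of a CR $3$-manifold, the self-dual equation $W^-=0$ supplies the normalization which is missing at the order where the Monge-Amp\`ere equation is obstructed. The resulting metric yields the CR GJMS operators of all orders. We use the same equation in the opposite direction. Instead of imposing it on a formal filling, we measure its failure on the Cheng-Yau metric by
\[
\mathcal{W}(\Omega):=\int_\Omega|W^-|^2\,vol,
\]
and we prove that $\cO$ controls $\mathcal{W}$. The linearized problem is governed by one of the GJMS operators beyond the classical range, namely the operator $P_{1,1}$ of order $8$.

\begin{theorem}\label{rigidity}
Let $\Omega$ be a relatively compact strictly pseudoconvex domain with smooth spherical boundary in a Stein surface $Y$. Then there exist a $C^\infty$-neighborhood $\mathcal{U}$ of $\Omega$ in the space of domains in $Y$ and constants $C, \alpha>0$ such that
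\[
\mathcal{W}(\Omega')\le C\,\|\cO_{\pa\Omega'}\|_{C^6}^{\alpha}\qquad(\Omega'\in\mathcal{U}).
\]
In particular, if $\Omega'\in\mathcal{U}$ is obstruction flat, then its Cheng-Yau metric is self-dual and $\pa\Omega'$ is spherical.
\end{theorem}

No assumption is made on the topology, the symmetries or the infinitesimal deformations of $\Omega$. Theorem \ref{rigidity} is a special case of the following statement.

\begin{theorem}\label{moduli}
Let $\Omega$ be a relatively compact strictly pseudoconvex domain with smooth obstruction flat boundary in a Stein surface $Y$. Then there exist a $C^\infty$-neighborhood $\mathcal{U}$ of $\Omega$ and constants $C, \alpha>0$ such that
\[
|\mathcal{W}(\Omega')-\mathcal{W}(\Omega)|\le C\,\|\cO_{\pa\Omega'}\|_{C^6}^{\alpha}\qquad(\Omega'\in\mathcal{U}).
\]
Moreover, up to CR equivalence, the obstruction flat boundaries in $\mathcal{U}$ belong to a finite dimensional real analytic family of CR structures.
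\end{theorem}

Thus $\mathcal{W}$ is locally constant on the set of obstruction flat domains in $Y$, and the spherical ones form an open and closed subset. We do not prove the conjecture in full: our argument does not exclude an obstruction flat domain which is far from every spherical one.

The main difficulty is that the linearization of $\cO$ has infinite dimensional kernel and cokernel, and that the biholomorphisms responsible for the kernel do not act on a fixed function space. We therefore work with CR structures on a fixed contact manifold. This leads to a second problem, that of describing which deformations of $M$ can be realized inside $Y$. For the standard sphere, this was studied by Burns-Epstein \cite{BE2}, Bland \cite{Bl} and Lempert \cite{Le}, and Curry-Ebenfelt \cite{CE4} proved that these deformations form a submanifold. For a general hypersurface in $\mathbb{C}^2$, the problem is singled out in \cite{CE4}. We solve it locally for every compact strictly pseudoconvex hypersurface in a Stein surface. In the statement, $S^k$ is the Folland-Stein space, $\vp$ is the deformation tensor, and $D$ is the second order operator whose range consists of the infinitesimal motions of $M$; see \S\ref{deformation}.

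\begin{theorem}\label{manifold}
Let $M$ be the smooth boundary of a relatively compact strictly pseudoconvex domain in a Stein surface $Y$, and let $k\ge12$. Then there exist a neighborhood $U$ of $0$ in the space of deformation tensors of class $S^k$ and a neighborhood $\mathcal{V}$ of the inclusion $M\to Y$ in the space of maps of class $S^{k+1}$ such that
\[
\cE:=\{\vp\in U : (M, J_\vp)\ \text{has a CR embedding which belongs to}\ \mathcal{V}\}
\]
is a complex submanifold of $U$. It is the graph of a holomorphic map over a ball in its tangent space $T_0\cE=D(S^{k+2})$, and the embedding can be chosen to depend holomorphically on $\vp\in\cE$.
\end{theorem}

For $Y=\mathbb{C}^2$, Lempert's stability theorem \cite{Le} shows that every embeddable deformation which is sufficiently small in $C^\infty$ belongs to $\cE$.

Several ingredients are taken from earlier work. The reduction of embeddability to an operator equation between the kernel and the cokernel of $\db$ is due to Burns-Epstein and Epstein \cite{BE2, Ep}. Complex contact vector fields are used as in \cite{BD, CE2}. The relation between $\mathcal{W}$ and a boundary invariant is due to Burns-Epstein \cite{BE1} and Biquard-Herzlich \cite{BH}. The final reduction to real analytic geometry follows the pattern of Koiso \cite{Koi} and Simon \cite{Si}. The new step is to show that finitely many holomorphic vector fields give equations for $\cE$ which are nondegenerate in Folland-Stein spaces, and that these equations imply all the others.

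\medskip

In \S2, we fix the notation for CR deformations and recall the Heisenberg calculus. In \S3, we relate the self-dual equation to the obstruction density. In \S4, we prove Theorem \ref{manifold} and compute the tangent spaces of $\cE$. In \S5, we prove Theorems \ref{moduli} and \ref{rigidity}.

\medskip

{\it Notation}: Domains are connected, and functions are complex valued unless stated otherwise. Integrals over $M$ are taken with respect to $\theta\wedge d\theta$ for a fixed contact form $\theta$. The norm of $S^l$ is written as $\|\cdot\|_l$. In Theorems \ref{rigidity} and \ref{moduli}, the density $\cO_{\pa\Omega'}$ is regarded as a function by means of the contact form of unit length for a fixed Hermitian metric on $Y$, and the $C^6$-norm refers to the same metric.

\section{CR manifolds and their deformations}

Throughout, $\Omega\Subset Y$ is a smoothly bounded strictly pseudoconvex domain in a Stein surface, and $(M, H, J_0)$ is its boundary.

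\subsection{Deformation tensors and complex contact vector fields}\label{deformation}
Let $(T, Z_1, Z_{\ol1})$ be an admissible frame for $\theta$ with $d\theta=i\theta^1\wedge\theta^{\ol1}$. Indices after a comma denote Tanaka-Webster derivatives, and $A_{11}$ is the torsion. We set
\[
\cB:=\mathrm{Hom}(T^{0,1}M, T^{1,0}M)
\]
and identify a section of $\cB$ with its coefficient in the frame. A section $\vp$ with $|\vp|<1$ is called a {\it deformation tensor}. It defines a CR structure $J_\vp$ on $H$ whose $(0,1)$-bundle is spanned by
\[
Z^\vp:=Z_{\ol1}+\vp Z_1 .
\]
Every CR structure on $H$ near $J_0$ is of this form.

For a function $u$, the {\it complex contact vector field}
\[
X_u:=uT+iu_{,\ol1}Z_1-iu_{,1}Z_{\ol1}
\]
is characterized by $\theta(X_u)=u$ and $[X_u, \Gamma(\mathbb{C}H)]\subset\Gamma(\mathbb{C}H)$. We define $D_\vp u\in\Gamma(\cB)$ by
\begin{equation}\label{def-D}
[X_u, Z^\vp]\equiv(D_\vp u)Z_1\mod Z^\vp .
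\end{equation}
If we write $[X_u, Z_{\ol1}]=aZ_{\ol1}+bZ_1$ and $[X_u, Z_1]=cZ_{\ol1}+dZ_1$, then
\begin{equation}\label{riccati}
D_\vp u=Du+L_u\vp-c\,\vp^2,\qquad L_u\vp:=X_u\vp+(d-a)\vp,
\end{equation}
where the structure equations give
\[
Du:=D_0u=b=-i(u_{,\ol1\ol1}-iA_{\ol1\ol1}u).
\]
The coefficients $a, b, c, d$ involve at most two horizontal derivatives of $u$. Note that $D_\vp$ is a polynomial in $\vp$ and does not involve $\ol\vp$.

An embedding $F\colon M\to Y$ near the inclusion is called a {\it contact embedding} if $dF(H)$ is the complex tangent bundle of $F(M)$. It induces a deformation tensor $\vp$, characterized by $Z^\vp(f\circ F)=0$ for all local holomorphic functions $f$. The map $dF$ identifies $\mathbb{C}TM/\langle Z^\vp\rangle$ with $F^*T^{1,0}Y$. If a section $v$ of the latter is represented by $V\in\Gamma(\mathbb{C}TM)$, we call $\theta_F(v):=\theta(V)$ the {\it potential} of $v$. By Gray's stability theorem, a hypersurface $C^\infty$-close to $M$ is the image of a contact embedding $C^\infty$-close to the inclusion.

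\begin{lem}\label{motion}
Let $F$ be a contact embedding with deformation tensor $\vp$.
\begin{itemize}
\item[(i)] If $v$ is a holomorphic vector field near $F(M)$, then $D_\vp\theta_F(v)=0$.
\item[(ii)] For a smooth family of contact embeddings through $F$, we have $\dot\vp=D_\vp u$, where $u$ is the potential of the $(1,0)$-part of $\dot F$.
\item[(iii)] If $F$ is smooth, then every $u\in C^\infty(M)$ occurs in {\rm(ii)}.
\end{itemize}
\end{lem}
\begin{proof}
Since $d\theta$ is nondegenerate on $H$, a vector field $V$ satisfies $\theta([V, Z^\vp])=0$ if and only if $V\equiv X_{\theta(V)}$ modulo $Z^\vp$. Let $V$ represent the $(1,0)$-part of $\dot F$. Differentiating $Z^\vp(f\circ F)=0$, we obtain
\[
\dot\vp\,Z_1(f\circ F)=[V, Z^\vp](f\circ F).
\]
Hence $[V, Z^\vp]\equiv\dot\vp Z_1$ modulo $Z^\vp$, and (ii) follows from \eqref{def-D}. If $V$ represents a holomorphic vector field, then $[V, Z^\vp](f\circ F)=0$, which gives (i).

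For (iii), note that the imaginary part of $u$ is the normal velocity, up to a nowhere vanishing factor. We choose a family of embeddings with this normal velocity and reparametrize it by Gray's theorem. We then adjust the real part of $u$ by composing with a contact flow.
\end{proof}

We write $T':=\mathbb{C}TM/T^{0,1}M\cong T^{1,0}Y|_M$. For a section $w$ of $T'$, we set $(\db w)(Z_{\ol1}):=[Z_{\ol1}, w]$ modulo $T^{0,1}M$. Sections of $\cB$ are the $T'$-valued $(0,1)$-forms with values in $\mathrm{Ker}\,\theta$. The first sentence of the proof above shows that
\begin{equation}\label{BGG}
\db w\in\Gamma(\cB)\iff w=X_{\theta(w)}\ \text{in}\ T',\qquad \db X_u=-Du .
\end{equation}
If $E$ is a $T'$-valued $(0,1)$-form and $f$ is a CR function, then $Ef$ denotes the scalar $(0,1)$-form $Z_{\ol1}\mapsto E(Z_{\ol1})f$. We have $(\db w)f=\db(wf)$.

\subsection{The Cartan tensor and the obstruction density}
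The {\it Cartan tensor}
\[
Q_{11}=\frac16\mathrm{Scal}_{,11}+\frac i2\mathrm{Scal}\,A_{11}-A_{11,0}-\frac{2i}{3}A_{11,\ol11}
\]
vanishes identically if and only if $M$ is spherical. Up to a nonzero constant factor, the obstruction density is
\[
\cO=Q_{11,\ol1\ol1}-iA_{\ol1\ol1}Q_{11},
\]
and it is real; see \cite{CL1, CE1, G2}. Integration by parts gives
\begin{equation}\label{parts}
\int_M\cO\,u=i\int_MQ_{11}\,Du\qquad(u\in C^\infty(M)).
\end{equation}

\subsection{The Heisenberg calculus}
Let $\Psi^m$ denote the Heisenberg pseudodifferential operators of order $m$ \cite{BG, Po}. Horizontal vector fields have order $1$, and $T$ has order $2$. The principal symbol $\sigma$ is multiplicative, and it can be evaluated in each nontrivial irreducible unitary representation of the osculating Heisenberg group. These representations are of the following types:
\begin{itemize}
\item Characters, in which $T$ acts by $0$ and $Z_1, Z_{\ol1}$ act by nonzero scalars.
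\item Fock representations $\pi_\pm$ with basis $e_0, e_1,\dots$, in which $T$ acts by a nonzero scalar. Up to nonzero factors, $Z_{\ol1}$ is the annihilation operator and $Z_1$ is the creation operator in $\pi_+$. The roles are reversed in $\pi_-$.
\end{itemize}
We use the following standard facts.
\begin{itemize}
\item[(H1)] An operator $A\in\Psi^m$ is bounded from $S^l$ to $S^{l-m}$, and $[f, A]\in\Psi^{m-1}$ for $f\in C^\infty(M)$. For $l\ge3$, the Hilbert space $S^l$ is an algebra.
\item[(H2)] Let $A\in\Psi^m$ act between vector bundles. If $\sigma(A)$ is injective on smooth vectors in all these representations at every point, then $A$ has a left parametrix in $\Psi^{-m}$ \cite{Po, DH}.
\item[(H3)] Since $M$ is embeddable, $\db$ has closed range \cite{Ko}. The Szeg\H{o} projection $S$ belongs to $\Psi^0$, and there is an $N\in\Psi^{-1}$ such that
\[
N\db=I-S,\qquad SN=0;
\]
see \cite[Theorem 24.20 and Corollary 25.67]{BG}.
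\end{itemize}

\section{The Cheng-Yau metric and the self-dual equation}

\subsection{The anti-self-dual Weyl curvature}
We give $\Omega$ its complex orientation. Then $W^-$ is the Bochner tensor of the Cheng-Yau metric. Hence $W^-=0$ if and only if the holomorphic sectional curvature is constant, that is, $\Omega$ is covered by the ball. Biquard-Herzlich \cite{BH} defined a real valued invariant $\nu$ of compact strictly pseudoconvex CR $3$-manifolds, extending that of Burns-Epstein. We collect the known results that we need.

\begin{prop}\label{known}
{\rm(i)} With the Euler characteristic $\chi$ and the signature $\mathrm{sign}$, we have
\[
\frac{3}{8\pi^2}\mathcal{W}(\Omega)=\chi(\Omega)-3\,\mathrm{sign}(\Omega)+\nu(M).
\]

{\rm(ii)} The derivative of $\nu$ at $J_0$ in the direction $E\in\Gamma(\cB)$ is $\Re\bigl(c_0\int_MQ_{11}E\bigr)$ with a universal constant $c_0$. The same formula holds at every CR structure on $H$.

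{\rm(iii)} $\mathcal{W}(\Omega)=0$ if and only if $M$ is spherical.
\end{prop}

Parts (i) and (ii) are proved in \cite{BH}; see also \cite{BE1, CL1}. The general integrand in (i) is $3|W^-|^2-|W^+|^2+\mathrm{Scal}^2/24$, whose last two terms cancel for a K\"ahler metric. In (iii), the leading coefficient of $W^-$ at infinity is a nonzero multiple of the Cartan tensor \cite{BH}, which gives one implication. The other is the theorem of Nemirovski-Shafikov \cite{NS} that a strictly pseudoconvex Stein domain with spherical boundary is covered by the ball. A smooth spherical boundary becomes real analytic when we use the one-sided holomorphic extensions of its charts into the sphere as boundary charts, so the real analytic case of that theorem suffices.

We extend these quantities to deformation tensors of finite regularity. Let $k\ge12$, and let $\cO(\vp)$ be the obstruction density of $(J_\vp, \theta)$. It is a polynomial in the derivatives of $\vp$ and $\ol\vp$ of Heisenberg order at most $6$, with coefficients real analytic in $\vp$. By (H1), $\vp\mapsto\cO(\vp)$ is a real analytic map from a ball in $S^k$ to $S^{k-6}$.

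A variation $E$ of $\vp$ corresponds to a deformation tensor relative to $J_\vp$, which differs from $E$ by a nowhere vanishing factor depending analytically on $\vp$. Under this correspondence, $D_\vp$ becomes the operator $D$ of $J_\vp$, since both are defined by \eqref{def-D}. Thus Proposition \ref{known}(ii) and \eqref{parts} give a real analytic map $q\colon S^k\to S^{k-4}$ near $0$ and a constant $c_1$ such that
\begin{equation}\label{gradient}
d\nu_\vp(E)=\Re\int_Mq(\vp)E,\qquad \int_Mq(\vp)\,D_\vp u=c_1\int_M\cO(\vp)\,u
\end{equation}
for smooth $\vp, E, u$. Integrating the first formula along rays extends $\nu$ to a real analytic function on a ball in $S^k$. By density, \eqref{gradient} remains valid for $\vp, E, u\in S^k$.

\subsection{The linearized obstruction density}
\begin{lem}\label{GJMS}
Assume that $\cO(0)=0$. Then, for real functions $g$ and $h$, we have
\[
d\cO_0\bigl(D(g+ih)\bigr)=Ph,
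\]
where $P$ is a real differential operator of Heisenberg order $8$. The symbol $\sigma(P)$ is invertible in the characters, and its kernel in $\pi_\pm$ is spanned by $e_0$ and $e_1$.
\end{lem}
\begin{proof}
The tensor $Dg$ is the velocity of the pull-back of $J_0$ by a contact flow, so it does not contribute. The operator $P$ has a universal expression in terms of the Tanaka-Webster connection, and terms containing curvature or torsion have lower order. Hence we may compute $\sigma(P)$ on the Heisenberg group.

There, the linearization of the Monge-Amp\`ere equation is the ambient Laplace equation for functions homogeneous of bidegree $(1,1)$. Therefore $Ph$ is a nonzero multiple of the obstruction to extending $h$ harmonically, which is the GJMS operator $P_{1,1}$; see \cite{HMM}. With $\Delta_b=-(Z_1Z_{\ol1}+Z_{\ol1}Z_1)$, this operator is a multiple of
\[
(\Delta_b^2+T^2)(\Delta_b^2+9T^2)
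\]
by \cite{G1, GG}. It acts by a positive scalar in each character. In $\pi_\pm$, we have $T^2=-\lambda^2$ and $\Delta_be_n=\lambda(2n+1)e_n$ for some $\lambda>0$. So the eigenvalue on $e_n$ is $16\lambda^4(n-1)n(n+1)(n+2)$.
\end{proof}

\section{The manifold of embeddable deformations}

We embed $Y$ in $\mathbb{C}^m$ with coordinates $z^1,\dots,z^m$, and take a holomorphic retraction $r$ from a neighborhood of $Y$ onto $Y$. The holomorphic vector fields $v_i:=dr(\pa/\pa z^i)$ on $Y$ satisfy $\sum_idz^i\otimes v_i=\mathrm{id}$. If $u_i$ is the potential of $v_i$ along $M$, then
\begin{equation}\label{resolution}
w=\sum_i(wz^i)\,v_i,\qquad\theta(w)=\sum_i(wz^i)\,u_i\qquad(w\in T').
\end{equation}
We write
\[
\bu=(u_1,\dots,u_m,\ z^1u_1,\dots,z^mu_m)
\]
for the potentials of the $2m$ holomorphic vector fields $v_i$ and $z^iv_i$ (no summation). The functions $u_i$ have no common zero.

\subsection{A homotopy formula for $D$}
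\begin{prop}\label{homotopy}
There exist $R, \Pi\in\Psi^0$ and $G\in\Psi^{-2}$ such that
\[
GD=I-R,\qquad DG=I-\Pi,\qquad DR=0,\qquad RG=0 .
\]
In particular, $R$ is a projection onto $\mathrm{Ker}\,D$, and $\Pi$ is a projection whose kernel is the range of $D$.
\end{prop}
\begin{proof}
We set
\[
Ru:=\sum_iu_i\,S(X_uz^i),\qquad G_0E:=-\sum_iu_i\,N(Ez^i).
\]
A section $E$ of $\cB$ takes values in $\mathrm{Ker}\,\theta$, so $\sum_iu_i\,Ez^i=0$ by \eqref{resolution}. Hence $G_0E=-\sum_i[u_i, N](Ez^i)$, and $G_0\in\Psi^{-2}$. Similarly, we have $X_uz^i=u\,Tz^i+iu_{,\ol1}Z_1z^i$ and $\sum_iu_iZ_1z^i=0$. So the first order part of $X_uz^i$ enters $R$ only through $[u_i, S]\in\Psi^{-1}$, and $R\in\Psi^0$.

The function $Ru$ is the potential of the CR section $\sum_iS(X_uz^i)v_i$ of $T'$. Thus $DR=0$ by \eqref{BGG}. Since $(Du)z^i=-\db(X_uz^i)$, we also have
\[
G_0Du=\sum_iu_i(I-S)(X_uz^i)=u-Ru .
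\]
It follows that $R^2=R$ and $DG_0D=D$. The operators $G:=(I-R)G_0$ and $\Pi:=I-DG_0$ have the required properties.
\end{proof}

Until the end of \S\ref{finite-system}, $k$ is any integer with $k\ge11$. We set
\[
K:=R\,S^k,\qquad\cT:=(I-\Pi)S^k(\cB)=D(S^{k+2}),\qquad\cN:=\Pi\,S^k(\cB).
\]
These are closed subspaces, and $S^k(\cB)=\cT\oplus\cN$. Smooth elements are dense in each of them.

A smooth CR function on $M$ extends holomorphically to $\Omega$ \cite{KR}. The extension can be approximated in every $C^l(\ol\Omega)$ by functions holomorphic near $\ol\Omega$; see \cite{FFW}. Hence such functions are dense among the CR functions of class $S^{k+1}$. By \eqref{BGG} and \eqref{resolution}, the potentials of vector fields holomorphic near $\ol\Omega$ are dense in $K$.

\subsection{The reduced equation}
By \eqref{riccati} and (H1), $D_\vp\colon S^k\to S^{k-2}$ depends holomorphically on $\vp\in S^k$. For small $\vp$, the operator
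\[
R+GD_\vp=I+G(D_\vp-D)
\]
is invertible on $S^k$. We denote its inverse by $W_\vp$ and set
\[
\bS(\vp):=D_\vp W_\vp|_K\colon K\longrightarrow S^{k-2}.
\]
This is a holomorphic function of $\vp$ with values in the bounded operators, and $\bS(0)=0$. If $D_\vp u=0$, then $u=W_\vp Ru$. Therefore
\begin{equation}\label{solution}
D_\vp u=0\ \Longrightarrow\ \bS(\vp)Ru=0 .
\end{equation}
Differentiating at $\vp=0$, we obtain
\[
d\bS_0(E)u=L_uE-DG\,L_uE=\Pi L_uE\qquad(u\in K).
\]
The next lemma shows that the $2m$ components of $\bu$ detect all of $\cN$, without loss of derivatives.

\begin{lem}\label{nondegenerate}
The map $E\mapsto d\bS_0(E)\bu$ from $\cN$ to $(S^{k-2})^{2m}$ has a bounded left inverse $\ell$.
\end{lem}
\begin{proof}
Consider the operator of order $2$ which sends $E$ to
\[
(1+\Delta_b)(I-\Pi)E\quad\text{and}\quad \Pi L_uE\ \ (u\ \text{a component of}\ \bu).
\]
Suppose that its symbol kills a smooth vector $\xi$. Then $\sigma(\Pi)\xi=\xi$. In a character, $\sigma(D)$ is invertible and $\Pi D=0$, so $\sigma(\Pi)=0$ and $\xi=0$. In $\pi_\pm$, the symbol $\sigma(L_u)=u\,\sigma(T)$ is a scalar, and it is nonzero for at least one $u=u_i$. So $\xi=0$ again. By (H2), the map in the statement has closed range, and its kernel consists of smooth sections.

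It remains to prove injectivity. Let $E\in\Gamma(\cB)$, and let $u$ be the potential of a holomorphic vector field $v$. Since $X_u$ preserves $\Gamma(T^{0,1}M)$, the Lie derivative $\mathcal{L}_{X_u}$ acts on $(0,1)$-forms. For a CR function $f$, the definition of $L_u$ gives
\[
(L_uE)f=\mathcal{L}_{X_u}(Ef)-E(X_uf).
\]
If $z$ is a CR function, then $X_{zu}=zX_u+V$ with $V\in\Gamma(T^{0,1}M)$. On a $(0,1)$-form $\beta$, we have $\mathcal{L}_{zX_u}\beta=z\mathcal{L}_{X_u}\beta$ and $\mathcal{L}_V\beta=\db(\beta(V))$. Since a $T'$-valued form is determined by its action on $z^1,\dots,z^m$, we obtain
\[
L_{zu}E=z\,L_uE-(Ez)\otimes v+\db(E(V)).
\]
We put $(z, v)=(z^i, v_i)$ and sum over $i$. By \eqref{resolution},
\begin{equation}\label{recover}
E=\sum_i\bigl(z^iL_{u_i}E-L_{z^iu_i}E\bigr)+\db w
\end{equation}
for some $w\in\Gamma(T')$.

Now let $E\in\cN$ be in the kernel. Then $L_{u_i}E$ and $L_{z^iu_i}E$ lie in the range of $D$, so they are $\db$-exact by \eqref{BGG}. Multiplication by $z^i$ preserves exactness, so $E$ is $\db$-exact by \eqref{recover}. By \eqref{BGG} again, $E$ lies in the range of $D$. Hence $E=\Pi E=0$.
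\end{proof}

\subsection{Solution of the reduced equation}\label{finite-system}
For $\bu'\in K^{2m}$ near $\bu$, we consider the equation
\begin{equation}\label{finite}
\ell\bigl(\bS(\vp)\bu'\bigr)=0 .
\end{equation}
Its derivative along $\cN$ at $(\vp, \bu')=(0, \bu)$ is the identity. By the implicit function theorem, there are balls $B\subset\cT$ and $B'\subset\cN$ centered at $0$ with the following property. For $\tau\in B$ and $\bu'$ near $\bu$, the equation \eqref{finite} has exactly one solution $\vp\in\tau+B'$, and this solution depends holomorphically on $(\tau, \bu')$. We denote the solution for $\bu'=\bu$ by $\vp(\tau)$, and we set
\[
U:=B+B',\qquad\cE_k:=\{\vp(\tau):\tau\in B\}.
\]
After shrinking the balls, we also have
\begin{equation}\label{distance}
\|\vp-\vp'\|_k\le2\,\bigl\|\ell(\bS(\vp)\bu')-\ell(\bS(\vp')\bu')\bigr\|_k\qquad(\vp, \vp'\in\tau+B').
\end{equation}

By Lemma \ref{motion}, for each $w\in C^\infty(M)$ there is a smooth family $F_s$ of contact embeddings, starting at the inclusion, whose deformation tensors satisfy $\vp_s=sDw+O(s^2)$. We call it a {\it test family}, and we put
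\[
\tau_s:=(I-\Pi)\vp_s=sDw+O(s^2).
\]
The velocities $Dw$ are dense in $\cT$.

\begin{prop}\label{all-equations}
We have $\cE_k=\{\vp\in U:\bS(\vp)=0\}$. Moreover, $\vp\in U$ belongs to $\cE_k$ if the equation $D_\vp u=0$ has $2m$ solutions which are sufficiently close in $S^k$ to the components of $\bu$.
\end{prop}
\begin{proof}
Suppose that $\bS(\vp(\tau))$ is not identically zero on $B$. Let $\bS_d(\tau)$, $d\ge1$, be the lowest nonzero homogeneous term in its Taylor series.

Take a test family. For a vector field $v$ holomorphic near $\ol\Omega$, we set $u(s):=R\,\theta_{F_s}(v)$. By Lemma \ref{motion}(i) and \eqref{solution}, we have
\begin{equation}\label{exact}
\bS(\vp_s)u(s)=0
\end{equation}
for small $s$. In particular, $\vp_s$ solves \eqref{finite} with a parameter $\bu(s)=\bu+O(s)$. On the other hand, $\vp(\tau_s)$ solves \eqref{finite} with the parameter $\bu$, so
\[
\ell\bigl(\bS(\vp(\tau_s))\bu(s)\bigr)=\ell\bigl(\bS(\vp(\tau_s))(\bu(s)-\bu)\bigr)=O(s^{d+1}).
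\]
Then \eqref{distance} gives $\vp_s=\vp(\tau_s)+O(s^{d+1})$. Substituting this into \eqref{exact}, we obtain
\[
0=s^d\,\bS_d(Dw)u(0)+O(s^{d+1}).
\]
The elements $u(0)$ are dense in $K$, and the elements $Dw$ are dense in $\cT$. Hence $\bS_d=0$, a contradiction. Thus $\bS$ vanishes on $\cE_k$.

It follows that $\vp(\tau)$ solves \eqref{finite} for every $\bu'$. By uniqueness, the solution set of \eqref{finite} in $U$ is $\cE_k$ for every $\bu'$ near $\bu$. This gives the first assertion. Together with \eqref{solution}, it also gives the second.
\end{proof}

In particular, every test family satisfies $\vp_s=\vp(\tau_s)$ for small $s$. Consequently, $T_0\cE_k=\cT$.

\medskip

{\it Proof of Theorem \ref{manifold}}\quad Let $k\ge12$. We first construct the embeddings. Write $\db^\vp f:=\db f+\vp f$ for the tangential Cauchy-Riemann operator of $J_\vp$, where $(\vp f)(Z_{\ol1})=\vp Z_1f$. For small $\vp$, the operator
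\[
S+N\db^\vp=I+N\vp
\]
is invertible on $S^{k+1}$. Let $W'_\vp$ be its inverse, and let $\bS'(\vp)$ be the restriction of $\db^\vp W'_\vp$ to the CR functions of $J_0$. As in \eqref{solution}, $\db^\vp f=0$ implies $\bS'(\vp)Sf=0$. So, for a test family and a function $f$ holomorphic near $\ol\Omega$, we have
\[
\bS'(\vp(\tau_s))\,S(f\circ F_s)=0 .
\]
By density, the holomorphic function $\bS'(\vp(\tau))$ cannot have a lowest nonzero homogeneous term. Hence $\bS'=0$ on $\cE_k$, after shrinking $B$. The map
\[
F_\vp:=r\circ(W'_\vp z^1,\dots,W'_\vp z^m)\qquad(\vp\in\cE_k)
\]
is therefore a CR map from $(M, J_\vp)$ to $Y$. It is holomorphic in $\vp$ and equal to the inclusion for $\vp=0$. So it is an embedding for small $\vp$.

Conversely, let $\vp$ be small in $S^k$, and let $F$ be a CR embedding of $(M, J_\vp)$ which is close to the inclusion in $S^{k+1}$. Then $dF$ is close to the differential of the inclusion in $S^{k-1}$. By Lemma \ref{motion}(i), the potentials $\theta_F(v_i)$ and $\theta_F(z^iv_i)$ solve $D_\vp u=0$, and they are close to $\bu$ in $S^{k-1}$. Proposition \ref{all-equations}, applied with $k-1$ in place of $k$, shows that $\bS(\vp)=0$ on $R\,S^{k-1}$. Then $\bS(\vp)=0$ on $R\,S^k$ as well, and $\vp\in\cE_k$.

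We choose $\mathcal{V}$ so that this converse applies. We then shrink $U$ so that $F_\vp\in\mathcal{V}$ for all $\vp\in\cE_k$. With these choices, $\cE=\cE_k$. \qed

\subsection{Tangent spaces}
A general point of $\cE$ has only finite regularity, so Lemma \ref{motion} does not apply to it directly. The following substitute is sufficient.

\begin{prop}\label{tangent}
For every $\vp\in\cE$ and $E\in T_\vp\cE$, we have $E=D_\vp u$ with $u=W_\vp GE\in S^k$.
\end{prop}
\begin{proof}
We set $\Theta_\vp E:=E-D_\vp W_\vp GE\in S^{k-2}$. If $\vp\in\cE$ and $u\in S^k$, then $W_\vp GD_\vp u=u-W_\vp Ru$, and hence
\[
\Theta_\vp D_\vp u=\bS(\vp)Ru=0 .
\]

Now let $\vp=\vp_s$ belong to a test family, with $s$ small. By Lemma \ref{motion} and Theorem \ref{manifold}, we have $D_\vp C^\infty(M)\subset T_\vp\cE$. This subspace is dense. Indeed, $I-\Pi$ maps $T_\vp\cE$ isomorphically onto $\cT$. Moreover, $(I-\Pi)D_\vp G$ is close to the identity on $\cT$, because $\vp_s$ is small in $S^{k+2}$. Hence $\Theta_\vp$ vanishes on $T_\vp\cE$ for these $\vp$.

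Thus the holomorphic function
\[
B\ni\tau\longmapsto\Theta_{\vp(\tau)}\circ d\vp(\tau),
\]
with values in the bounded operators from $\cT$ to $S^{k-2}$, vanishes along every curve $\tau_s$. The velocities of these curves are dense in $\cT$. So the function has no lowest nonzero homogeneous term, and it vanishes identically.
\end{proof}

\section{Obstruction flat boundaries}

We now assume that $\cO(0)=0$, and we take $k=12$.

\subsection{Reduction to finite dimensions}
The tangent space to the orbit of $J_0$ under contact diffeomorphisms is $\{Dg:g\ \text{real}\}$. Its orthogonal complement is defined by $\Re D^*E=0$. We use the local slice theorem of Cheng-Lee \cite{CL2} in the following form. Every CR structure on $H$ which is sufficiently $C^\infty$-close to $J_0$ can be pulled back, by a contact diffeomorphism $C^\infty$-close to the identity, to a structure $J_\vp$ satisfying
\begin{equation}\label{slice}
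\Re D^*e(\vp)=0 .
\end{equation}
Here $e(\vp)=\vp+O(|\vp|^2)$ is the fiberwise real analytic change of variable from $\vp$ to their chart for the space of CR structures.

Consider the real analytic map
\[
\cA\colon\cE\longrightarrow S^{k-2}\oplus S^{k-6},\qquad\cA(\vp):=\bigl(\Re D^*e(\vp),\ \cO(\vp)\bigr).
\]
It satisfies $\cA(0)=0$.

\begin{lem}\label{fredholm}
The derivative $d\cA_0$ on $T_0\cE=\cT$ has finite dimensional kernel and closed range.
\end{lem}
\begin{proof}
An element of $\cT$ is uniquely written as $Du$ with $u\in S^{k+2}$ and $Ru=0$. Put $u=g+ih$ with real $g, h$, and put $\Box:=D^*D$. By Lemma \ref{GJMS}, we have
\[
d\cA_0(Du)=(\Re\Box u,\ Ph).
\]

We allow $g$ and $h$ to be complex, set $u=g+ih$ and $u'=g-ih$, and consider the system
\[
(g, h)\longmapsto\bigl(Ph,\ \ \Box u+\ol\Box u',\ \ Ru,\ \ \ol Ru'\bigr).
\]
We compose its components with powers of $1+\Delta_b$ so that they all have order $8$. Suppose that the symbol kills a pair $(g, h)$ of smooth vectors.

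In a character, the first equation gives $h=0$. The second then gives $g=0$.

In $\pi_+$, Lemma \ref{GJMS} gives $h\in\langle e_0, e_1\rangle=\mathrm{Ker}\,\sigma(D)$. Hence $\sigma(\Box)u=\sigma(\Box)u'$, and the second equation becomes $\sigma(\Box+\ol\Box)u'=0$. Since $\sigma(\Box)\ge0$ and $\sigma(\ol\Box)>0$ in $\pi_+$, we obtain $u'=0$. Thus $u=2ih\in\mathrm{Ker}\,\sigma(D)$. The identity $I-R=GD$ gives $u=\sigma(R)u$, which vanishes by the third equation.

The case of $\pi_-$ is the same, with $(u, D, R)$ and $(u', \ol D, \ol R)$ interchanged.

By (H2), for real $g, h$ with $Ru=0$ we obtain
\[
\|u\|_{k+2}\le C\bigl(\|\Re\Box u\|_{k-2}+\|Ph\|_{k-6}+\|u\|_{k+1}\bigr).
\]
The lemma follows, since the inclusion $S^{k+2}\subset S^{k+1}$ is compact.
\end{proof}

Let $p$ be the orthogonal projection onto the range of $d\cA_0$. Then $p\circ\cA$ is a real analytic submersion at $0$. Near $0$, its zero set $\mathcal{M}\subset\cE$ is a finite dimensional real analytic manifold. For each small $\vp\in\cE$, there is a $\vp'\in\mathcal{M}$ such that
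\begin{equation}\label{projection}
\|\vp-\vp'\|_k\le C\,\|\cA(\vp)\|.
\end{equation}
The set $\mathcal{Z}:=\cA^{-1}(0)$ is contained in $\mathcal{M}$. It is the zero set of the real analytic function $\|\cA\|^2$, where we use the Hilbert space norm.

\begin{prop}\label{lojasiewicz}
There exist $C, \alpha>0$ such that
\[
|\nu(\vp)-\nu(0)|\le C\,\|\cA(\vp)\|^\alpha
\]
for all $\vp\in\cE$ near $0$.
\end{prop}
\begin{proof}
We first show that $\nu=\nu(0)$ on $\mathcal{Z}$ near $0$. Otherwise, the curve selection lemma \cite{BM} gives a real analytic arc $\vp_t\in\mathcal{Z}$ with $\vp_0=0$ and $\nu(\vp_t)\ne\nu(0)$ for $t>0$. By Proposition \ref{tangent}, we have $\dot\vp_t=D_{\vp_t}u_t$ with $u_t\in S^k$. Then \eqref{gradient} gives
\[
\frac{d}{dt}\nu(\vp_t)=\Re\Bigl(c_1\int_M\cO(\vp_t)\,u_t\Bigr)=0,
\]
a contradiction.

Thus the real analytic function $\nu-\nu(0)$ on $\mathcal{M}$ vanishes on the zero set of $\|\cA\|^2$. The \L ojasiewicz inequality \cite{BM} gives the required estimate on $\mathcal{M}$, with some $\alpha\le1$. Since $\nu$ and $\cA$ are Lipschitz near $0$, the estimate extends to $\cE$ by \eqref{projection}.
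\end{proof}

\subsection{Proof of the rigidity theorems}
{\it Proof of Theorem \ref{moduli}}\quad Let $\Omega'$ be $C^\infty$-close to $\Omega$. By Gray's theorem, $\pa\Omega'$ is the image of a contact embedding $F$ which is $C^\infty$-close to the inclusion. After composing $F$ with a contact diffeomorphism close to the identity, we may assume that its deformation tensor $\vp$ satisfies \eqref{slice}. By Theorem \ref{manifold}, $\vp$ belongs to $\cE$. Hence
\[
\|\cA(\vp)\|=\|\cO(\vp)\|_6\le C\,\|\cO_{\pa\Omega'}\|_{C^6}.
\]
The constant is uniform, because $F$ and the factor relating the two contact forms are bounded in $C^7$.

The domains $\Omega$ and $\Omega'$ are diffeomorphic as oriented manifolds. So Proposition \ref{known}(i) gives
\[
\mathcal{W}(\Omega')-\mathcal{W}(\Omega)=\frac{8\pi^2}{3}\bigl(\nu(\vp)-\nu(0)\bigr),
\]
and the inequality follows from Proposition \ref{lojasiewicz}. If $\Omega'$ is obstruction flat, then $\vp$ lies in the finite dimensional real analytic set $\mathcal{Z}$. \qed

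\medskip

{\it Proof of Theorem \ref{rigidity}}\quad A spherical boundary is obstruction flat, and $\mathcal{W}(\Omega)=0$ by Proposition \ref{known}(iii). So the inequality is that of Theorem \ref{moduli}. If $\Omega'\in\mathcal{U}$ is obstruction flat, then $\mathcal{W}(\Omega')=0$. Its Cheng-Yau metric is therefore self-dual, and $\pa\Omega'$ is spherical by Proposition \ref{known}(iii). \qed

\begin{rem}
The Stein hypothesis is used in an essential way through \eqref{resolution}. It gives the formula \eqref{recover}, and hence the fact that every tangent vector to $\cE$ is an infinitesimal motion of the hypersurface. This is why the single real equation $\cO=0$ makes a point critical for $\nu$ on all of $\cE$.
\end{rem}

\end{document}
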